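\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[An unboundedness theorem]{An unboundedness theorem for the Picard number\\ of nonsingular $3$-folds in $\mathbb P^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand\zed{\mathbb Z}
\newcommand\comp{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cQ{\mathcal Q}
\newcommand\tP{\tilde P}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{abstract}
We show that every positive integer is the Picard number of a nonsingular complex $3$-fold in $\pn{5}$. It follows that every nonsingular complex projective $5$-fold contains nonsingular $3$-folds of arbitrarily large Picard number.
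\end{abstract}

\maketitle

\section{Introduction}

A nonsingular $n$-fold in $\pn{N}$ has Picard group $\zed$ as soon as $N\leq 2n-2$; see \cite{ba} and \cite{lar}. The Segre varieties $\pn{1}\times\pn{n-1}$ show that this fails for $N=2n-1$. Leaving aside surfaces in $\pn{3}$, for which $H^2$ is the middle cohomology, the first case is that of $3$-folds in $\pn{5}$. These are still subject to strong restrictions: they are simply connected, and those not of general type fall into finitely many families; see \cite{boss}.

We address the question of whether the Picard number $\rho$ of a nonsingular $3$-fold in $\pn{5}$ is bounded. It is the counterpart of the classical question on the irregularity of surfaces in $\pn{4}$, since both concern the first cohomology group left free by Barth's theorem. The $3$-folds defined by the maximal minors of a general matrix of linear forms have $b_2=2$; see for example \cite{fmmr}. The largest values known to us among the examples in the literature (see \cite{dp} for a survey) are $b_2=23$ and $\rho=21$. They are attained by the scrolls over K3 surfaces of \cite{ch} and \cite{ot}.

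The answer is given by Theorem \ref{main}: there is no bound, and in fact every positive integer occurs. For each $e\geq 3$ we construct a nonsingular $3$-fold in $\pn{5}$ of degree $9e^2-9e+3$ which contains $e+1$ disjoint planes and has $\rho=b_2=e+3$. It is the locus where three general sections of a rank four sheaf become dependent. The sheaf is the kernel of an explicit $2\times 6$ matrix, and it fails to be locally free exactly along the planes. The ingredients are a local normal form for this sheaf, its global generation, and a Lefschetz theorem for vector bundles which are generated by global sections but not ample. We do not know whether $\rho$ is bounded for $n$-folds in $\pn{2n-1}$, for a fixed $n\geq 4$.

The closest earlier work is that of Nollet and Rao \cite{nr}. Extending work of Hartshorne--Hirschowitz and of Martin-Deschamps--Perrin on $\pn{3}$, they obtain nonsingular surfaces in $4$-folds as degeneracy loci of maps to reflexive sheaves with singularities in codimension three. On a $5$-fold a dimension count predicts that such a locus has isolated singular points. The point of our construction is to avoid them; see Remark \ref{why}.

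\smallskip
Here is a plan of the paper. Section \ref{prelim} collects the known facts which we use; the Lefschetz-type criterion is in section \ref{lefsec}. Section \ref{sheafsec} is devoted to the sheaf and to its positivity. The $3$-folds are constructed in Section \ref{foldsec}, where we also compute their invariants. Theorem \ref{main} and its Corollary \ref{anyfive} are proved in Section \ref{mainsec}.

\smallskip\noindent
{\bf Notation and conventions.}
The ground field is $\comp$. The fibre of a coherent sheaf $\cF$ at a point $p$ is denoted by $\cF(p)$. If $\cE$ is a vector bundle, the points of $\PP(\cE)$ are the pairs $(p,\lambda)$, where $\lambda$ is a nonzero linear form on $\cE(p)$, taken up to scalars. If $\cE$ is generated by a finite dimensional space of sections $W$, composing $\lambda$ with the evaluation at $p$ defines a morphism $\varphi:\PP(\cE)\to\PP(W)$. For triples $a$ and $b$ we write $a\cdot b$ and $a\times b$ for the scalar and the vector product, and we set $a^e=(a_1^e,a_2^e,a_3^e)$.

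\section{Preliminary facts}
\label{prelim}

\begin{pr}
\label{bertini}
{\rm (Cf. \cite{kl}.)}
Let $\cE$ be a vector bundle of rank $r\geq 3$ on a nonsingular variety $V$, generated by a finite dimensional space of sections $W$. Let $s_1,s_2,s_3\in W$ be general, and let $c_1,c_2,c_3$ be coordinates on $\pn{2}$.
\begin{enumerate}
\item[(a)] The zero scheme of the section $\sum c_is_i$ of $\cE\boxtimes\cO(1)$ on $V\times\pn{2}$ is empty or nonsingular of pure codimension $r$.
\item[(b)] For $j\leq 2$, the set of points of $V$ at which the $s_i$ span a space of dimension at most $j$ is empty or of codimension $(3-j)(r-j)$.
\end{enumerate}
\end{pr}

\begin{pr}
\label{artin}
{\rm (Artin--Grothendieck; cf. \cite{laz}, Theorem 3.1.13.)}
If $\mathcal G$ is a constructible sheaf on an affine algebraic set $A$, then $H^i(A,\mathcal G)=0$ for $i>\dim A$.
\end{pr}

The next two statements are needed only for the small values of $\rho$.

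\begin{pr}
\label{k3}
{\rm (Cf. \cite{ch} and \cite{ot}; for the last assertion see \cite{mu}.)}
Let $S$ be the intersection of the Grassmannian of lines of $\pn{5}$ with six general hyperplanes in its Pl\"ucker embedding. Then $S$ is a K3 surface of degree $14$, and the natural map from the universal $\pn{1}$-bundle over $S$ to $\pn{5}$ is an embedding. The general polarized K3 surface of degree $14$ is obtained in this way.
\end{pr}

\begin{lm}
\label{small}
Every integer $\rho$ with $2\leq\rho\leq 21$ is the Picard number of a nonsingular $3$-fold in $\pn{5}$.
\end{lm}

\begin{proof}
A $\pn{1}$-bundle over $S$ has Picard number $\rho(S)+1$. By Proposition \ref{k3} and the local Torelli theorem, the periods of the surfaces $S$ whose universal $\pn{1}$-bundle is embedded contain a nonempty open subset $U$ of the period domain. This domain consists of the oriented positive planes in $\Lambda_{\mathbb R}$, where $\Lambda$ is the primitive lattice, of signature $(2,19)$. Choose a rational plane in $U$ and a rational subspace of dimension $23-\rho$ containing it. A very general plane of this subspace, close to the chosen one, is the period of a surface with $\rho(S)=\rho-1$.
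\end{proof}

\subsection{A Lefschetz-type criterion}
\label{lefsec}

A proper morphism $\varphi$ from an irreducible variety $Z$ is called {\em semismall} if, for every $k\geq 0$, the set of points of $\varphi(Z)$ whose fibre has dimension at least $k$ is empty or of dimension at most $\dim Z-2k$.

The argument below is the one given by Sommese for ample vector bundles; see \cite{so} and \cite{laz}, Theorem 7.1.1. The fact that semismallness can replace ampleness in theorems of this kind is known; see \cite{gm} and \cite{dm}. We include a proof of the precise statement which we need.

\begin{tm}
\label{lef}
Let $V$ be a nonsingular projective variety of dimension $N$, and let $\cE$ be a vector bundle of rank $r$ on $V$, generated by a space of sections $W$. Assume that $\varphi:\PP(\cE)\to\PP(W)$ is semismall. Let $X\subseteq V\times\pn{2}$ be the zero locus of a nonzero section $s\in W\otimes H^0(\cO_{\pn{2}}(1))$ of $\cE\boxtimes\cO(1)$. Then
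$$
H^i(V\times\pn{2},\zed)\longrightarrow H^i(X,\zed)
$$
is an isomorphism for $i<N+2-r$.
\end{tm}

\begin{proof}
Let $U=(V\times\pn{2})\setminus X$. Let $T\subseteq\PP(\cE)\times\pn{2}$ be the open set of triples $(p,\lambda,c)$ such that $\lambda(s(p,c))\neq 0$. Its dimension is $t=N+r+1$. The projection $T\to U$ is a locally trivial bundle of affine spaces, hence a homotopy equivalence.

Let $\psi$ be the composition of $\varphi\times{\rm id}$ with the Segre embedding of $\PP(W)\times\pn{2}$. It is semismall, and $T$ is the preimage of the complement $A$ of the hyperplane defined by $s$. Thus $\psi:T\to A$ is a proper semismall morphism to an affine space.

Fix a field of coefficients $k$. The stalks of $R^q\psi_*k$ are the groups $H^q$ of the fibres, so they vanish where the fibre has dimension less than $q/2$. This sheaf is therefore supported on a closed algebraic subset of $A$ of dimension at most $t-q$. Proposition \ref{artin} and the Leray spectral sequence give
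$$
H^j(U,k)=H^j(T,k)=0\qquad\text{for } j>t.
$$
By Poincar\'e duality on $U$, which is nonsingular of dimension $N+2$,
$$
H^i(V\times\pn{2},X;k)=H^i_c(U,k)=0\qquad\text{for } i\leq N+2-r.
$$
This holds for every field $k$, and the integral homology of the pair is finitely generated. By the universal coefficient theorem the same vanishing holds over $\zed$. The long exact sequence of the pair gives the result.
\end{proof}

\section{A rank four sheaf singular along $e+1$ planes}
\label{sheafsec}

Fix an integer $e\geq 3$. Let $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$ be homogeneous coordinates on $\pn{5}$. We define $\cF$ to be the kernel of the map
$$
\cO_{\pn{5}}(2e-1)^{\oplus 3}\oplus\cO_{\pn{5}}(e)^{\oplus 3}\longrightarrow\cO_{\pn{5}}(2e)^{\oplus 2}
$$
given by the matrix
$$
\begin{pmatrix}
x_1&x_2&x_3&y_1^e&y_2^e&y_3^e\\
y_1&y_2&y_3&x_1^e&x_2^e&x_3^e
\end{pmatrix}.
$$
A local section of $\cF$ is thus a pair of triples $(a,b)$ such that
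\begin{equation}
\label{eqs}
x\cdot a+y^e\cdot b=0,\qquad y\cdot a+x^e\cdot b=0.
\end{equation}

Let $Y\subseteq\pn{5}$ be the Segre $3$-fold $x\times y=0$. We identify it with $\pn{1}\times\pn{2}$ by writing $x=\alpha v$, $y=\beta v$, so that $\cO_Y(1)=\cO_Y(1,1)$. Its ideal sheaf has the resolution
\begin{equation}
\label{hb}
0\to\cO_{\pn{5}}(-3)^{\oplus 2}\to\cO_{\pn{5}}(-2)^{\oplus 3}\to\cI_Y\to 0.
\end{equation}
For every $\zeta$ with $\zeta^{e+1}=1$, let $\Pi_\zeta$ be the plane $y=\zeta x$. These $e+1$ planes are distinct fibres of $Y\to\pn{1}$, and we denote their disjoint union by $\Sigma$.

Let $\cK$ be the kernel of the surjection
$$
\cO_Y(e,e)^{\oplus 3}\longrightarrow\cO_Y(e,2e),\qquad b\longmapsto v^e\cdot b.
$$
It is a vector bundle of rank two on $Y$. The Koszul complex of $v^e$ shows that
\begin{equation}
\label{kq}
\cK\simeq\cO_{\pn{1}}(e)\boxtimes\cQ,\qquad\text{where}\quad
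0\to\cO_{\pn{2}}(-e)\stackrel{v^e}{\longrightarrow}\cO_{\pn{2}}^{\oplus 3}\to\cQ\to 0.
\end{equation}
In particular $H^0(\cQ)=\comp^3$, and $\cQ$ and $\cK$ are generated by global sections.

\begin{lm}
\label{local}
The rule $(a,b)\mapsto b_{|Y}$ defines a surjection $\kappa:\cF\to\cK$. On each of the six standard affine charts of $\pn{5}$ there are a triple of functions $z=(z_1,z_2,z_3)$, cutting out $\Sigma$ transversally, and an isomorphism
\begin{equation}
\label{normal}
\cF\simeq(\cO^{\oplus 3}/\cO z)\oplus\cO^{\oplus 2}.
\end{equation}
For a suitable trivialization of $\cK$, the map $\kappa$ is the projection onto the second summand followed by restriction to $Y$.
\end{lm}

\begin{proof}
Everything is invariant under permuting the indices and under exchanging $x$ and $y$. So we may work on the chart $x_1=1$. Put
$$
t=y_1,\qquad z_1=1-t^{e+1},\qquad z_2=y_2-tx_2,\qquad z_3=y_3-tx_3.
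$$
Then $x_2,x_3,t,z_2,z_3$ are coordinates, $Y$ is given by $z_2=z_3=0$, and $\Sigma$ is given by $z=0$. Transversality holds because $z_1$ has simple roots.

There are polynomials $w_2,w_3$ such that
$$
x_1^e-ty_1^e=z_1,\qquad x_j^e-ty_j^e=z_1x_j^e+z_jw_j\quad(j=2,3).
$$
The first equation of (\ref{eqs}) determines $a_1$. Subtracting $t$ times the first equation from the second, we are left with the single condition $z\cdot u=0$, where
$$
u_1=x^e\cdot b,\qquad u_2=a_2+w_2b_2,\qquad u_3=a_3+w_3b_3.
$$
The substitution $(a_2,a_3,b_1,b_2,b_3)\mapsto(u_1,u_2,u_3,b_2,b_3)$ is invertible. Since $z$ is a regular sequence, the map $f\mapsto z\times f$ identifies $\cO^{\oplus 3}/\cO z$ with the sheaf of solutions of $z\cdot u=0$. This gives (\ref{normal}), the second summand having coordinates $b_2,b_3$.

On $Y$ the condition reads $z_1u_1=0$, so $x^e\cdot b$ vanishes on $Y$. Hence $b_{|Y}$ is a section of $\cK$. Finally $\cK$ is trivialized on this chart by the coordinates $b_2,b_3$.
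\end{proof}

Thus $\cF$ is locally free of rank four outside $\Sigma$, while $\cF_{|\Sigma}$ is locally free of rank five. For $p\in\Sigma$ we fix a chart containing $p$ and write
\begin{equation}
\label{fibre}
\cF(p)=\comp^3\oplus\cK(p).
\end{equation}

\begin{lm}
\label{gg}
Let $\cF_0$ be the kernel of $\kappa$. Then $\cF_0(-1)$ and $\cF$ are generated by global sections, and $H^0(\cF)\to H^0(\cK)$ is surjective.
\end{lm}

\begin{proof}
We claim that $(a,b)\mapsto b$ gives an exact sequence
\begin{equation}
\label{f0}
0\to\cO_{\pn{5}}(2e-3)\to\cF_0\to\cI_Y(e)^{\oplus 3}\to 0.
\end{equation}
Consider the map $a\mapsto(x\cdot a,\,y\cdot a)$. Its kernel consists of the multiples of $x\times y$: this is clear outside $Y$, and $Y$ has codimension two. This identifies the term on the left. For any triple $f$, the same map sends $y\times f$ to $(f\cdot(x\times y),0)$ and $f\times x$ to $(0,f\cdot(x\times y))$. So its image contains $\cI_Y(2e)^{\oplus 2}$. If the entries of $b$ lie in $\cI_Y(e)$, we can therefore solve (\ref{eqs}) locally for $a$. This proves the claim.

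By (\ref{hb}), $H^1(\cI_Y(e))=0$, and $\cI_Y(e-1)$ is generated by global sections because $e\geq 3$. Line bundles on $\pn{5}$ have no $H^1$. It follows from (\ref{f0}) that $H^1(\cF_0)=0$ and that $\cF_0(-1)$ is generated by global sections. Hence all sections of $\cK$ lift to $\cF$. As $\cF_0$ and $\cK$ are generated by global sections, so is $\cF$.
\end{proof}

Let $\pi:\tP\to\pn{5}$ be the blowing up of $\Sigma$, with exceptional divisor $E=\sum E_\zeta$. Set
$$
\cE=\pi^*\cF/{\rm torsion},\qquad W=H^0(\cF).
$$
Locally on $\tP$ we have $z=\epsilon\tilde z$, where $\epsilon$ is an equation of $E$ and the triple $\tilde z$ vanishes nowhere. By (\ref{normal}),
\begin{equation}
\label{normalup}
\cE\simeq(\cO^{\oplus 3}/\cO\tilde z)\oplus\cO^{\oplus 2}.
\end{equation}
So $\cE$ is a vector bundle of rank four, generated by $W$. For $p\in\Sigma$, the fibre $\pi^{-1}(p)$ is the projective plane of lines $[\tilde z]$ in the summand $\comp^3$ of (\ref{fibre}), and
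\begin{equation}
\label{onfibre}
\cE_{|\pi^{-1}(p)}=\big((\comp^3\otimes\cO)/\cO(-1)\big)\oplus\big(\cK(p)\otimes\cO\big).
\end{equation}

\begin{pr}
\label{semismall}
The morphism $\varphi:\PP(\cE)\to\PP(W)$ is semismall.
\end{pr}

\begin{proof}
We have $\dim\PP(\cE)=8$. Given a point $(\tilde p,\lambda)$ of $\PP(\cE)$, put $p=\pi(\tilde p)$ and view $\lambda$ as a linear form on $\cF(p)$. Let $B\subseteq\PP(\cE)$ be the closed set where $\lambda$ vanishes on the image of $\cF_0(p)$. This means that $p\in Y$ and that $\lambda$ factors through $\cK(p)$. Let $D\subseteq\PP(\cE)$ be the preimage of $E$.

\medskip\noindent
CLAIM. {\em Outside $B$, the point $\varphi(\tilde p,\lambda)$ determines $p$ and, up to scalars, the form $\lambda$ on $\cF(p)$.}

\smallskip\noindent
By Lemma \ref{gg} there is $\tau\in H^0(\cF_0(-1))$ with $\lambda(\tau(p))\neq 0$. For a linear form $\ell$ on $\pn{5}$, the section $\ell\tau\in W$ is killed by $\lambda$ if and only if $\ell(p)=0$. If $(\tilde p',\lambda')$ has the same image under $\varphi$, every $\ell$ vanishing at $p'=\pi(\tilde p')$ must therefore vanish at $p$. Hence $p'=p$. Since $W$ surjects onto $\cF(p)$, the forms $\lambda$ and $\lambda'$ are proportional. This proves the claim.

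\medskip
We now estimate the fibres of the restriction of $\varphi$ to each of four locally closed subsets $S$ which cover $\PP(\cE)$.

On $\PP(\cE)\setminus(B\cup D)$ the map is injective, by the claim.

On $D\setminus B$ the form $\lambda$ is nonzero on the summand $\comp^3$ of (\ref{fibre}). By the claim and (\ref{onfibre}), a fibre is the line of $\pi^{-1}(p)$ given by $\lambda(\tilde z)=0$.

On $B$ the map factors through $\PP(\cK)$, which has dimension four. By (\ref{kq}), a point of $\PP(\cK)$ consists of $(\alpha:\beta)\in\pn{1}$, of $v\in\pn{2}$, and of a nonzero linear form $\mu$ on $\comp^3$, up to scalars, with $\mu(v^e)=0$. Since $W$ surjects onto $H^0(\cK)=H^0(\cO_{\pn{1}}(e))\otimes\comp^3$, the image of this point in $\PP(W)$ determines $(\alpha:\beta)$ and $\mu$. So the fibres of $\PP(\cK)\to\PP(W)$ are the plane curves $\mu(v^e)=0$. The set $B\setminus D$ is open in $\PP(\cK)$. The set $B\cap D$ is a $\pn{2}$-bundle over the $3$-fold $\PP(\cK_{|\Sigma})$.

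We obtain the following table, where $f_S$ bounds the dimension of the fibres of $\varphi_{|S}$.
$$
\begin{array}{c|cccc}
S&\PP(\cE)\setminus(B\cup D)&D\setminus B&B\setminus D&B\cap D\\ \hline
\dim S&8&7&4&5\\
f_S&0&1&1&3
\end{array}
$$
In each case $\dim S+f_S\leq 8$. If a fibre of $\varphi$ has dimension at least $k$, so does its intersection with some $S$, and then $k\leq f_S$. For a given $S$, the points of $\PP(W)$ where this happens form a set of dimension at most $\dim S-k\leq 8-2k$.
\end{proof}

\section{$3$-folds containing $e+1$ disjoint planes}
\label{foldsec}

We keep the notation of Section \ref{sheafsec}. Choose general sections $s_1,s_2,s_3\in W$, and let
$$
\tilde X\subseteq\tP\times\pn{2}
$$
be the zero scheme of the section $\sum c_is_i$ of $\cE\boxtimes\cO(1)$.

\begin{lm}
\label{general}
The following hold.
\begin{enumerate}
\item[(i)] $\tilde X$ is empty or nonsingular of pure dimension three.
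\item[(ii)] At every $p\notin\Sigma$, the $s_i(p)$ span a subspace of $\cF(p)$ of dimension at least two.
\item[(iii)] At every $p\in\Sigma$, the $s_i(p)$ are linearly independent in $\cF(p)$.
\item[(iv)] For every $\zeta$, the images of the $s_i$ form a basis of $H^0(\cK_{|\Pi_\zeta})$. In particular they span $\cK(p)$ at every $p\in\Sigma$.
\end{enumerate}
\end{lm}

\begin{proof}
The first assertion is Proposition \ref{bertini}(a) for $\cE$. The next two follow from Proposition \ref{bertini}(b). On $\pn{5}\setminus\Sigma$ we take $r=4$ and $j=1$, which gives codimension six. On each plane of $\Sigma$ we take $r=5$ and $j=2$, which gives codimension three.

By (\ref{kq}) we have $\cK_{|\Pi_\zeta}\simeq\cQ$, and $H^0(\cK)$ surjects onto $H^0(\cK_{|\Pi_\zeta})\simeq\comp^3$. So does $W$, by Lemma \ref{gg}. Three general elements of $W$ therefore map to a basis for each of the finitely many $\zeta$. As $\cQ$ is generated by global sections, (iv) follows.
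\end{proof}

\begin{pr}
\label{embed}
The projection $f:\tilde X\to\pn{5}$ is a closed embedding, and its image contains $\Sigma$.
\end{pr}

\begin{proof}
We compute the scheme-theoretic fibres of $f$.

If $p\notin\Sigma$, the fibre is the linear subspace of $\pn{2}$ given by $\sum c_is_i(p)=0$. By Lemma \ref{general}(ii), it is empty or one reduced point.

Let $p\in\Sigma$, and write $s_i(p)=(s_i',s_i'')$ according to (\ref{fibre}). By (\ref{onfibre}), the fibre is the subscheme of $\pi^{-1}(p)\times\pn{2}$ with equations
$$
\sum c_is_i''=0,\qquad \tilde z\times\sum c_is_i'=0.
$$
By Lemma \ref{general}(iv), the first condition consists of two independent linear equations on $c$. It defines one reduced point $c(p)$. The vector $w=\sum c_i(p)s_i'\in\comp^3$ is nonzero, by Lemma \ref{general}(iii). The second condition then defines the reduced point $[\tilde z]=[w]$. So the fibre is exactly one reduced point.

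The morphism $f$ is proper with finite fibres, hence finite. The fibres of the sheaf $f_*\cO_{\tilde X}$ are the coordinate rings of the schemes just computed, so they are spanned by $1$. By Nakayama's lemma $\cO_{\pn{5}}\to f_*\cO_{\tilde X}$ is surjective.
\end{proof}

\begin{rmk}
\label{why}
Condition (iv) is the one which cannot come from a dimension count. The $s_i''$ form a $2\times 3$ matrix on a surface, and such a matrix is expected to drop rank at finitely many points. Here it never does, because on each plane it is the tautological surjection $\cO^{\oplus 3}\to\cQ$. This is lost if $\cF$ is replaced by a positive twist. It is therefore essential that $\cF$ itself is generated by global sections.
\end{rmk}

From now on we identify $\tilde X$ with its image $X=X_e\subseteq\pn{5}$. Let $H$ be the hyperplane class of $X$, and let $h$ be the pull-back of the class of a line under the second projection $X\to\pn{2}$. The scheme $\tilde X\cap E_\zeta$ is the inverse image of $\Pi_\zeta$ under $f$. Since $\Pi_\zeta\subseteq X$, this means that $E_\zeta$ restricts to the divisor $\Pi_\zeta$ on $X$.

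\begin{pr}
\label{picard}
The $3$-fold $X$ is nonsingular and connected, and
$$
\Pic(X)\simeq H^2(X,\zed)=\zed H\oplus\zed h\oplus\bigoplus_{\zeta^{e+1}=1}\zed\,\Pi_\zeta\simeq\zed^{e+3}.
$$
\end{pr}

\begin{proof}
By Proposition \ref{embed} and Lemma \ref{general}(i), $X$ is nonempty and nonsingular of pure dimension three. By Proposition \ref{semismall} we can apply Theorem \ref{lef} with $V=\tP$, $N=5$ and $r=4$. We get
$$
H^i(\tP\times\pn{2},\zed)\simeq H^i(X,\zed)\qquad\text{for } i=0,1,2.
$$
So $X$ is connected, $H^1(X,\zed)=0$, and $H^2(X,\zed)$ has the stated basis. The map $\Pic(X)\to H^2(X,\zed)$ is injective because $H^1(\cO_X)=0$. It is surjective because the basis consists of divisor classes.
\end{proof}

\begin{pr}
\label{invariants}
We have
$$
K_X=(5e-9)H+h+\sum_\zeta\Pi_\zeta,\qquad N_{\Pi_\zeta/X}\simeq\cO_{\pn{2}}(3-3e),
$$
and $X$ has degree $d=9e^2-9e+3$. Moreover $K_X$ is ample.
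\end{pr}

\begin{proof}
The matrix defining $\cF$ is surjective outside $Y$, so
$$
c_1(\cF)=(3(2e-1)+3e-4e)H=(5e-3)H.
$$
By (\ref{normal}) and (\ref{normalup}), the higher derived pull-backs of $\cF$ vanish, and the torsion of $\pi^*\cF$ is an invertible sheaf on $E$. Hence $c_1(\cE)=(5e-3)H-E$. The canonical class of $\tP\times\pn{2}$ is $-6H+2E-3h$, and $c_1(\cE\boxtimes\cO(1))=c_1(\cE)+4h$. Adjunction gives the formula for $K_X$.

Fix a plane $\Pi=\Pi_\zeta$, and let $\gamma_1,\gamma_2,\gamma_3\in\comp^3$ be the basis of Lemma \ref{general}(iv). For a point $p\in\Pi$ with coordinates $v$, the point $c(p)$ is characterized by $\sum c_i(p)\gamma_i\in\comp\,v^e$. Hence $h$ restricts to $\cO(e)$ on $\Pi$. Write $N_{\Pi/X}=\cO(\nu)$. Adjunction on $\Pi$ gives
$$
-3=(5e-9)+e+2\nu,
$$
that is, $\nu=3-3e$.

The self-intersection formula gives $c_2(N_{X/\pn{5}})=dH^2$. The restriction of $N_{X/\pn{5}}$ to $\Pi$ is the quotient of $\cO(1)^{\oplus 3}$ by $\cO(\nu)$. Therefore
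$$
d=3-3\nu+\nu^2=9e^2-9e+3.
$$

Finally, $K_X-H$ is positive on every irreducible curve not contained in $\Sigma$, and it restricts to $\cO(3e-7)$ on each plane of $\Sigma$. It is thus nef, and $K_X$ is ample.
\end{proof}

\begin{rmk}
The inequality $\rho(X)\geq e+1$, which is enough for unboundedness, can be seen without Theorem \ref{lef}. If $l_\zeta$ is a line in $\Pi_\zeta$, the intersection matrix $(\Pi_\zeta\cdot l_{\zeta'})$ is $3-3e$ times the identity.
\end{rmk}

\section{Picard numbers of $3$-folds in $\pn{5}$}
\label{mainsec}

\begin{tm}
\label{main}
Every positive integer $\rho$ is the Picard number of a nonsingular connected $3$-fold in $\pn{5}$. For $\rho\geq 6$ the $3$-fold can be chosen with $b_2=\rho$, with ample canonical class, and of degree $9(\rho-3)(\rho-4)+3$.
\end{tm}

\begin{proof}
For $\rho=1$ take a linear space. For $2\leq\rho\leq 5$ apply Lemma \ref{small}. For $\rho\geq 6$ take $X_e$ with $e=\rho-3$, and apply Propositions \ref{picard} and \ref{invariants}.
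\end{proof}

\begin{cor}
\label{anyfive}
Every nonsingular connected projective $5$-fold $V$ contains nonsingular connected $3$-folds of arbitrarily large Picard number.
\end{cor}

\begin{proof}
Choose a finite surjective morphism $g:V\to\pn{5}$, and let $X'$ be a general translate of $X_e$ under the automorphism group of $\pn{5}$. By Kleiman's transversality theorem \cite{kl}, $g^{-1}(X')$ is nonsingular of pure dimension three. It is connected by the Fulton--Hansen theorem \cite{fh}, since $\dim V+\dim X'>5$. The map $g^{-1}(X')\to X'$ is finite and surjective, so pull-back is injective on numerical classes of divisors. Hence $\rho(g^{-1}(X'))\geq e+3$.
\end{proof}

\end{document}
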